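# Generative Social Choice: The Optimal Quota

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative social choice builds a representative slate of statements using queries to a language model. For a word budget $B$ and queries with error parameters $\beta,\gamma,\delta,\mu$, Boehmer, Fish, and Procaccia guarantee $(2\beta+\delta,\frac1{\gamma\mu})$-balanced justified representation, leaving a gap to their lower bound. We give a process with a strictly better factor under the same assumptions. Among processes that are optimal for exact queries, its guarantee is the best possible for every budget and every $\gamma$ and $\mu$. When $\gamma$ and $\mu$ are known, we show that the optimal factor is $1/(\gamma\mu+(\kappa+o(1))/B)$ for an explicit constant $\kappa=\kappa(\gamma,\mu)$. For $\gamma,\mu<1$, we determine this factor exactly for all budgets above an explicit threshold and give a matching polynomial-time process.

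## 1 Introduction

Platforms such as *Polis* (Small et al., 2021) collect free-form opinions and condense them into a few statements. *Generative social choice* (Fish et al., 2024) treats this task as an election in which any text can be a candidate. A language model proposes statements and predicts how much participants like them, and an algorithm assembles the answers into a proportional slate.

Boehmer, Fish, and Procaccia (2025) brought statement lengths and query errors into this framework. Their main theorem guarantees $(2\beta+\delta,\frac{1}{\gamma\mu})$-cBJR. Informally, a cohesive group is represented, up to a utility loss of $2\beta+\delta$, once it is $\frac1{\gamma\mu}$ times as large as proportionality would require. Their lower bound on this factor does not match. They close the gap only when all statements have unit cost and the process knows $\gamma$ and $\mu$.

This leaves two questions. What is the optimal factor for arbitrary costs? And how much of it can be obtained without knowing the errors?

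### 1.1 Our Contributions

The leading term $\frac1{\gamma\mu}$ cannot be improved, so we write factors as $1/(\gamma\mu+k/B)$, where a larger $k$ is better. All processes in the table allow arbitrary costs and lose $2\beta+\delta$ in utility without knowing $\beta$ or $\delta$.

| Result | The process knows | Coefficient $k$ |
|---|---|---|
| Boehmer et al., Theorem 3.2 | nothing | $0$ |
| Theorem 3.2 below | nothing | any $k<1-\mu+\gamma\mu$ |
| Theorem 3.2 below | $\gamma$ | any $k<1$ |
| Theorems 3.7 and 3.8 | $\gamma$ and $\mu$ | $\kappa(\gamma,\mu)+o(1)$, which is optimal |

1. *Unknown errors.* We bound the size of every underrepresented coalition in terms of the cost of the statement it asks for. No process that is optimal for exact queries has a better bound for any $B$, $\gamma$, $\mu$, or cost (Theorem 3.4). The same theorem shows that no single process is optimal for two different values of $\gamma$ when $\mu=1$.

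2. *Known errors.* The unit-cost case suggests that $k=1$ is optimal. We prove this for $\mu=1$ and, asymptotically, for $\gamma=1$. It is false whenever both errors are present. In that case, we find the exact optimum for all $B\ge B_0(\gamma,\mu)$, and its coefficient tends to
$$\kappa(\gamma,\mu)=\min_{t\in\mathbb N}\frac{1+t\gamma(1-\mu)}{1-(1-\gamma)^t}>1.$$
Our process even achieves some factors that the lower-bound proof of Boehmer et al. declares impossible. Section 3.4 explains the discrepancy.

3. *Utility loss.* Boehmer et al. show that the loss $2\beta+\delta$ is necessary at factor $1$. We show that it remains necessary at every factor below $B/(1+\gamma)$ (Theorem 3.5).

### 1.2 Related Work

Our closest predecessor is Boehmer et al. (2025). From them we take the model, the descent through utility levels, and the accounting that yields $2\beta+\delta$. Our threshold for known $\gamma$ extends the one in their unit-cost algorithm. Hiding popular statements from the generative query is an idea used both by them and by Fish et al. (2024).

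Replacing $n/B$ by $n/(B+1)$ goes back to Droop (1881). Aziz and Lee (2020) combine such a quota with descending approval thresholds, and Casey and Elkind (2025) study Droop versions of the justified representation axioms and of the greedy Monroe rule. Neoh and Teh (2026) treat additive utilities with unit costs, and note that arbitrary costs call for a separate definition. These papers assume an explicit candidate set. Asking for the best guarantee subject to optimality under exact answers mirrors the consistency–robustness viewpoint of Lykouris and Vassilvitskii (2021).

Recent work related to generative social choice considers ordinal preferences (Song and Nguyen, 2026), single consensus statements (Chooi et al., 2026), and welfare objectives (Sandoval and Blandfort, 2026). We know of no earlier improvement of the cBJR guarantee.

## 2 Model

Let $\mathbb N=\{1,2,\dots\}$ and $[y]=\{1,\dots,y\}$. An instance has agents $N=[n]$, a budget $B\in\mathbb N$, and a universe $\mathcal U$ of statements with costs $c(\alpha)\in\mathbb N$, in which every cost in $[B]$ occurs. Agent $i$ has utilities $u_i:\mathcal U\to[r]$. We write
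$$\mathrm{sup}(\alpha,S,\ell)=|\{i\in S: u_i(\alpha)\ge \ell\}|,\qquad m=n/B,\qquad q=\lceil m\rceil .$$

**General Problem Statement.** A *process* receives $N$, $B$, and $r$, and returns a *slate* $W$ of total cost at most $B$. It can evaluate and select only statements that a generative query has returned. As in Fish et al. (2024), slates are multisets, and copies count as separate statements. We exclude cost zero, for which the empty coalition would violate the axiom as originally stated.

### 2.1 Queries

Let $\beta,\delta\ge0$ be integers and let $\gamma,\mu\in(0,1]$. Discriminative queries are *$\beta$-accurate* if always $|\mathrm{Disc}(i,\alpha)-u_i(\alpha)|\le\beta$. Generative queries are *$(\gamma,\delta,\mu)$-accurate* if, for all $S\subseteq N$, $\ell\in[r]$, and $x\in[B]$, the statement $\alpha^*=\mathrm{Gen}(S,\ell,x)$ costs at most $x$ and
$$\mathrm{sup}(\alpha^*,S,\ell-\delta)\ge\gamma\cdot\mathrm{sup}(\alpha,S,\ell)\quad\text{for all $\alpha$ with }c(\alpha)\le\lceil\mu x\rceil .$$
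Queries are *exact* if $\beta=\delta=0$ and $\gamma=\mu=1$.

The *inflated cost* $\varphi(c)=\lfloor (c-1)/\mu\rfloor+1$ is the least integer $x$ with $\lceil\mu x\rceil\ge c$. We often use that
$$\frac{c-1}{\mu}<\varphi(c)\le\frac{c-1}{\mu}+1\le\frac c\mu .$$

### 2.2 Axiom

An assignment $\omega:N\to W$ is *balanced* if each $\alpha\in W$ receives $\lfloor mc(\alpha)\rfloor$ or $\lceil mc(\alpha)\rceil$ agents. A nonempty coalition $T$ *$b$-blocks with* $\alpha\in\mathcal U$ if, for some $\theta\in[r]$, all $i\in T$ have $u_i(\alpha)\ge\theta$ and $u_i(\omega(i))<\theta-b$.

**Definition 2.1** (Boehmer et al., 2025). Let $b\ge0$ be an integer and $d>0$. A slate satisfies *$(b,d)$-cBJR* if, under some balanced assignment, every coalition $T$ that $b$-blocks with a statement $\alpha$ has $|T|<d\lceil mc(\alpha)\rceil$.

Unlike the original definition, we also allow $d<1$.

Fix $\gamma$ and $\mu$. We call $d$ *achievable for $(n,B)$* if, for some $b$, some process guarantees $(b,d)$-cBJR for all $r$, given exact discriminative and $(\gamma,0,\mu)$-accurate generative queries. This process may know $\gamma$ and $\mu$, make any number of queries, and randomize, provided that it succeeds with probability one. Let $d^*(n,B)$ be the infimum of the achievable factors, and let $d^*(B)=\sup_n d^*(n,B)$.

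## 3 Algorithm and Theoretical Guarantees

Algorithm 1 is parameterized by a list $L$ of *tests* $(s,x,g)$. A test applies while at least $s$ agents are unmatched and at least $x$ units of budget remain. It generates a statement of cost at most $x$ and buys it if at least $g$ unmatched agents appear to support it.

The subroutine $\mathrm{Seats}(\alpha)$ returns $\lceil m(Y+c(\alpha))\rceil-\lceil mY\rceil$ and then increases a global counter $Y$ by $c(\alpha)$.

**Algorithm 1:** $\mathrm{QuotaProcess}_L(N,B,r)$

```
 1  S ← N;  W ← ∅;  R ← B;  Y ← 0
 2  for ℓ = r, …, 1:  for θ = ℓ, …, r:  for (s, x, g) in L:
 3      while |S| ≥ s and R ≥ x:
 4          α ← Gen(S, θ, x);  A_α ← { i ∈ S : Disc(i, α) ≥ ℓ }
 5          if |A_α| < g: leave the while loop
 6          add α to W;  R ← R − c(α)
 7          if |A_α| ≥ m·c(α): match Seats(α) agents of A_α to α   (α is "full")
 8          else: match all agents of A_α to α                     (α is "short")
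 9          remove the matched agents from S
10  add R copies of Gen(N, 1, 1) to W
11  for each α in W that is not full:
        match further unmatched agents to α until it has Seats(α) agents
12  return W and the matching ω
```

**Differences from Boehmer et al. (2025).** Their main process buys only full statements. Ours also buys short ones, whose empty seats are eventually filled with agents who may dislike them. The tests control how many such seats can accumulate. Cumulative rounding keeps the assignment balanced for all $n$ and $B$.

**Lemma 3.1.** *Suppose that the queries are $\beta$-accurate and $(\gamma,\delta,\mu)$-accurate.*

*(a) Algorithm 1 returns a slate of cost $B$ and a balanced assignment. It makes at most $r^2|L|+B+1$ generative queries, each followed by at most $n$ discriminative queries.*

*(b) Whenever Line 3 is reached, $|S|\le mR+\sum_{\alpha\text{ short}}(mc(\alpha)-|A_\alpha|)$.*

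*(c) Suppose that $T$ $(2\beta+\delta)$-blocks the output with a statement of cost $c$, and that $L$ contains a test $(s,\varphi(c),g)$ with $s\le|T|$ and $g\le\lceil\gamma|T|\rceil$. Then $T\subseteq S$ and $R\le\varphi(c)-1$ at some visit to Line 3.*

We prove the lemma, and all results after the warm-up, in Appendix A.

### 3.1 Warm-Up

The simplest tests demand $\rho$ supporters per unit of cost. Let $L_\rho=\{(1,x,\rho x):x\in[B]\}$.

**Theorem 3.2.** *Let $1\le\lambda\le1/\gamma$ and $\rho=n/(B+\lambda)$. With $\beta$-accurate and $(\gamma,\delta,\mu)$-accurate queries, every coalition $T$ that $(2\beta+\delta)$-blocks the output of $\mathrm{QuotaProcess}_{L_\rho}$ with a statement of cost $c$ satisfies*
$$\frac{|T|}{n}\le\frac{\varphi(c)}{\gamma(B+\lambda)}. \tag{1}$$
*In particular, the output satisfies $(2\beta+\delta,d)$-cBJR for every*
$$d>\frac1{\gamma\mu+(1-\mu+\lambda\gamma\mu)/B}.$$

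*Proof.* We first show that, for any $\rho\in(0,m]$,
$$\gamma|T|\ge\rho\varphi(c)\quad\Longrightarrow\quad |T|\le n-\rho\,(B+1-\varphi(c)). \tag{2}$$
This is trivial if $\varphi(c)>B$. Otherwise, Lemma 3.1(c) gives a time at which $T\subseteq S$ and $R\le\varphi(c)-1$. Every short statement has $|A_\alpha|\ge\rho c(\alpha)$, so Lemma 3.1(b) yields
$$|S|\le mR+(m-\rho)(B-R)=n-\rho(B-R).$$
This proves (2).

Now let $\rho=n/(B+\lambda)$. If the premise of (2) fails, then (1) holds. Otherwise, as $\lambda\le1/\gamma$,
$$|T|\le\rho(\varphi(c)-1+\lambda)\le\rho\varphi(c)/\gamma,$$
which is again (1).

Finally, put $\tau=|T|/n\le1$. From (1) and $\mu\varphi(c)\le c-1+\mu$, we get
$$c\ge\gamma\mu(B+\lambda)\tau+1-\mu\ge\tau\,(\gamma\mu B+\lambda\gamma\mu+1-\mu).$$
Hence $\tau<dc/B$, so $|T|<d\lceil mc\rceil$. ∎

The choice $\lambda=1$ requires no knowledge of the errors, and it already improves on $\frac1{\gamma\mu}$ for all parameters. For exact queries, (1) becomes the Droop-type bound $|T|\le cn/(B+1)$. The choice $\lambda=1/\gamma$ gives every factor above $1/(\gamma\mu+1/B)$.

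### 3.2 Approximate Queries: Guarantees

A process that knows both $\gamma$ and $\mu$ can do better. Cheap statements are inflated by less than $1/\mu$; for example, $\varphi(1)=1$. Expensive statements can be claimed only by large coalitions, so they can be ignored once few agents are unmatched.

For a target factor $d$, define
$$s(c)=\big\lceil d\lceil mc\rceil\big\rceil,\qquad g(c)=\lceil\gamma s(c)\rceil,\qquad w(c)=m\varphi(c)-g(c).$$
These are the size of a violating coalition, the number of supporters that the query must then find, and the number of seats that may stay empty. Let
$$L^d=\{(s(c),\varphi(c),g(c)) : c\in\mathbb N,\ s(c)\le n\}.$$
Call a sequence of costs $c_1,\dots,c_t$ *admissible* if
$$g(c_1)+\dots+g(c_{j-1})+s(c_j)\le n\quad\text{for all }j\in[t].$$
Let $\Delta_d$ be the maximum of $\sum_j w(c_j)$ over admissible sequences, including the empty one.

**Proposition 3.3.** *If $d\ge1/\mu$ and $\Delta_d<dm$, then $\mathrm{QuotaProcess}_{L^d}$ satisfies $(2\beta+\delta,d)$-cBJR with $\beta$-accurate and $(\gamma,\delta,\mu)$-accurate queries.*

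Here $|L^d|\le B$, so the process runs in time polynomial in $n$, $B$, and $r$. The condition can be checked with $O(nB)$ arithmetic operations: $\Delta_d=D(n)$, where $D(a)$ is the maximum of $0$ and all values $w(c)+D(a-g(c))$ with $s(c)\le a$.

### 3.3 Approximate Queries: Impossibility Results

When $\gamma=1/\lambda$ and $\mu=1$, the process of Theorem 3.2 achieves every factor above $\lambda B/(B+\lambda)$, which is optimal by Theorem 3.6 below. Any process that shares this property is subject to the bound (1).

**Theorem 3.4.** *Fix $B$, $b$, and $\lambda\ge1$, and let discriminative queries be exact. Consider a process that guarantees $(b,d)$-cBJR for all $d>\lambda B/(B+\lambda)$, and all $n$ and $r$, whenever generative queries are $(1/\lambda,0,1)$-accurate. Let $\gamma\le1/\lambda$, $\mu\in(0,1]$, $c\in\mathbb N$, and $\tau\in(0,1]$ satisfy*
$$\tau<\frac{\varphi(c)}{\gamma(B+\lambda)}.$$
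*For every sufficiently large multiple $n$ of $B$, there is an instance with $(\gamma,0,\mu)$-accurate queries on which the output of this process, under any balanced assignment, is $b$-blocked by at least $\tau n$ agents with a statement of cost $c$.*

For $\lambda=1$, this says that our parameter-free process is the best among those that are optimal for exact queries, simultaneously for all $B,\gamma,\mu$, and $c$.

Now take $\mu=c=1$ and $\gamma<1/\lambda$. A process that is optimal for accuracy $1/\lambda$ cannot guarantee a factor below $\min\{B,B/(\gamma B+\gamma\lambda)\}$ for accuracy $\gamma$. This exceeds the optimum $B/(\gamma B+1)$, so reaching the optimum requires knowledge of $\gamma$.

We next show that accepting a moderately larger factor does not reduce the utility loss.

**Theorem 3.5.** *Let $b<2\beta+\delta$ and $d<B/(1+\gamma)$. For every sufficiently large multiple $n$ of $B$, no process with $\beta$-accurate and $(\gamma,\delta,1)$-accurate queries guarantees $(b,d)$-cBJR.*

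### 3.4 The Optimal Factor

We start with bounds that hold for all parameters.

**Theorem 3.6.** *For all $n,B,\gamma,\mu$,*
$$\gamma\mu+\frac{\gamma m+(1-\gamma)q}{n}\ \le\ \frac1{d^*(n,B)}\ \le\ \gamma\mu+\frac{13q}{n},$$
*and the factor $n/(\gamma\mu n+13q)$ is itself not achievable. Moreover, $d^*(B)=B/(\gamma\mu B+1)$ if $\mu=1$, or if $\gamma=1$ and $\mu B$ is an integer.*

When both errors are present, the condition of Proposition 3.3 is also necessary, provided that the budget is not too small.

**Theorem 3.7.** *Let $\gamma,\mu<1$ and*
$$B\ge B_0(\gamma,\mu):=\max\left\{\frac{26}{\gamma^3\mu(1-\mu)},\ \frac{13}{\mu(1-\gamma)}\right\}.$$

*(a) If $B$ divides $n$, then $d$ is achievable for $(n,B)$ if and only if $\Delta_d<dm$. In that case, $\mathrm{QuotaProcess}_{L^d}$ satisfies $(2\beta+\delta,d)$-cBJR.*

*(b) The optimal factor is*
$$d^*(B)=\max_{t,\,c_1,\dots,c_t\in\mathbb N}\ \min\left\{\frac{\sum_j\varphi(c_j)}{1+\gamma\sum_jc_j},\ \ \min_{j\in[t]}\frac{B}{c_j+\gamma\sum_{i<j}c_i}\right\}. \tag{3}$$
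*For every $n$ and every $d>d^*(B)$, $\mathrm{QuotaProcess}_{L^d}$ satisfies $(2\beta+\delta,d)$-cBJR.*

**Theorem 3.8.** *For all $\gamma,\mu\in(0,1]$, as $B\to\infty$,*
$$d^*(B)=\frac1{\gamma\mu+(\kappa+o(1))/B},\qquad
\kappa=\begin{cases}\displaystyle\inf_{t\in\mathbb N}\frac{1+t\gamma(1-\mu)}{1-(1-\gamma)^t}&\text{if }\gamma<1,\\[2mm] 1&\text{if }\gamma=1.\end{cases}$$

For example, $\kappa=2$ when $\gamma=\mu=\frac12$.

**Comparison with the earlier lower bound.** Write $\mu=a/a'<1$ with integers $a,a'$. The proof of Theorem 3.4 in Boehmer et al. (2025) concludes that $B/(\gamma\mu B+a)$ is not achievable for suitable $n$ and $B$. Its instance has popular statements of cost $a$ and answers all queries with $x<a'$ by a dummy statement. However, $\lceil\mu(a'-1)\rceil=a$, so the answer for $x=a'-1$ is not accurate.

The conclusion can indeed fail. For $\gamma=\mu=\frac12$, that proof rules out $d=2$ at $n=8$ and $B=4$. Here $\Delta_2=2<4=dm$, so Proposition 3.3 achieves this factor. Their first-order conclusion, that $\frac1{\gamma\mu}$ is optimal as $B\to\infty$, is correct and follows from Theorem 3.6.

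## 4 Discussion

For processes that are optimal under exact queries, Theorems 3.2 and 3.4 settle the dependence on $\gamma$ and $\mu$ for every budget. For known $\gamma,\mu<1$, the exact formula requires $B\ge B_0$. Below this threshold, we show only that the coefficient $k$ lies in $[1,13]$.

Some threshold is necessary. For $B=4$, $\mu=\frac12$, and $\gamma>\frac{11}{12}$, the right side of (3) is at most $5/(1+3\gamma)<\frac43$, whereas (4) in the appendix gives $d^*(4)\ge\frac43$.

The exact value of $d^*(n,B)$ also remains open when $B$ does not divide $n$. Finally, several of our lower bounds use more than two utility levels, so approval utilities may admit a better second-order term.

## A Additional Proofs for Section 3

### A.1 Guarantees

**Proof of Lemma 3.1.** (a) Each execution of Line 4 either ends one of at most $r^2|L|$ while loops or leads to one of at most $B$ purchases. Purchases are affordable because $c(\alpha)\le x\le R$. The copies in Line 10 cost $1$ each, so the final cost is $B$.

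The value $\mathrm{Seats}(\alpha)$ is $\lfloor mc(\alpha)\rfloor$ or $\lceil mc(\alpha)\rceil$. A full statement has $|A_\alpha|\ge\lceil mc(\alpha)\rceil$, so Line 7 can be executed. A short statement has $|A_\alpha|\le\lfloor mc(\alpha)\rfloor$, so Line 8 does not overfill it. The subroutine is called once per statement, and its values telescope to $\lceil mB\rceil=n$. Thus Line 11 matches exactly the remaining agents.

(b) At Line 3, $Y$ is the total cost of the full statements, and these have $\lceil mY\rceil\ge mY$ agents. Subtracting the number of matched agents from $n=mR+mY+\sum_{\alpha\text{ short}}mc(\alpha)$ gives the claim.

(c) Let $\theta$ be the threshold at which $T$ blocks, and put $\ell=\theta-\beta-\delta$. As utilities are at least $1$, we have $1\le\ell\le\theta$. An agent matched in Line 7 or 8 at level $\ell$ or higher has utility at least $\ell-\beta=\theta-2\beta-\delta$, and therefore does not belong to $T$. Hence $T\subseteq S$ throughout level $\ell$.

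Consider the while loop for $\ell$, $\theta$, and the given test. It cannot end because $|S|<s$. Each statement it generates has at least $\lceil\gamma|T|\rceil\ge g$ supporters in $S$ at level $\theta-\delta$, since $\lceil\mu\varphi(c)\rceil\ge c$. These supporters all lie in $A_\alpha$, so the loop cannot end in Line 5. It therefore ends because $R<\varphi(c)$. ∎

**Proof of Proposition 3.3.** At any time, let $c_1,\dots,c_t$ be the costs indexing the tests that have bought short statements, in order of purchase. Purchase $i$ removed at least $g(c_i)$ agents, and purchase $j$ required $|S|\ge s(c_j)$. The sequence is therefore admissible. Purchase $j$ contributes at most $w(c_j)$ to the sum in Lemma 3.1(b), so $|S|\le mR+\Delta_d$.

Suppose that $T$ blocks with a statement of cost $c$ and that $|T|\ge d\lceil mc\rceil$. Then $|T|\ge s(c)$, so Lemma 3.1(c) applies to the test for $c$. At some time, $T\subseteq S$ and $R\le(c-1)/\mu\le d(c-1)$. Thus
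$$|T|\le dm(c-1)+\Delta_d<dmc,$$
a contradiction. ∎

### A.2 Layered Instances

Except for Theorem 3.5, all our lower bounds use one construction. Fix $b$ and *layers*
$$(n_j,s_j,c_j,y_j,\gamma_j),\qquad j\in[t],$$
with positive integers $s_j\le n_j\le n$ and $c_j,y_j$, and with $\gamma_j\in(0,1]$. Put $\theta_j=1+(b+1)(t+2-j)$ for $j\in[t+1]$, and let $r=\theta_1$. A statement of layer $j$ gives utility $\theta_j$ to its *approvers* and utility $1$ to all other agents. The statements are as follows.

- For every $s_j$-element set $T\subseteq[n_j]$, there is a *hidden* statement of layer $j$ with cost $c_j$ and approvers $T$.
- For every $S\subseteq N$, there is a *visible* statement $v_{j,S}$ of layer $j$ with cost $y_j$. Its approvers are the $\lceil\gamma_j\min\{s_j,|S\cap[n_j]|\}\rceil$ smallest members of $S\cap[n_j]$. In particular, it has at most $g_j:=\lceil\gamma_js_j\rceil$ approvers.
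- There is a visible *fallback* statement of cost $1$ that gives everyone utility $\theta_{t+1}=b+2$.
- For each cost in $[B]$, there is a visible statement that gives everyone utility $1$.

For $J\subseteq[t]$, the instance $I_J$ contains all visible statements and the hidden statements of the layers in $J$. Unless stated otherwise, $J=[t]$.

Discriminative queries are exact. The query $\mathrm{Gen}(S,\ell,x)$ returns a visible statement of cost at most $x$ that maximizes $\mathrm{sup}(\cdot,S,\ell)$, with fixed tie-breaking. Thus the answers do not depend on $J$, and every process outputs only visible statements.

Given an assignment, the *utility of agent $i$* means $u_i(\omega(i))$. We call an agent *idle* if this utility is $1$.

**Lemma A.1.**

*(a) If $\gamma\le\gamma_j$ and $y_j\le\varphi(c_j)$ for all $j\in J$, then the generative query is $(\gamma,0,\mu)$-accurate on $I_J$.*

*Suppose now that $\omega$ witnesses $(b,d)$-cBJR on $I_J$.*

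*(b) Fewer than $dq$ agents are idle.*

*(c) If $j\in J$ and $s_j\ge d\lceil mc_j\rceil$, then more than $n_j-s_j$ agents have utility at least $\theta_j$.*

*Proof.* (a) Consider a competing statement of cost at most $\lceil\mu x\rceil\le x$. The accuracy inequality is immediate if it is visible, if $\ell=1$, or if it has no supporters at level $\ell$. Otherwise, it is a hidden statement of some layer $j\in J$ with $2\le\ell\le\theta_j$. It has at most $\min\{s_j,|S\cap[n_j]|\}$ supporters in $S$. Since $x\ge\varphi(c_j)\ge y_j$, the answer has at least as many supporters as $v_{j,S}$, which suffices.

(b) The idle agents, if there are any, $b$-block with the fallback statement.

(c) Otherwise, some $s_j$ agents in $[n_j]$ have utility at most $\theta_{j+1}<\theta_j-b$. They $b$-block with their hidden statement and form a violation. ∎

### A.3 Impossibility Results

**Proof of Theorem 3.4.** Put $\eta=\varphi(c)/(B+\lambda)-\gamma\tau>0$. Choose $\varepsilon\in(0,\eta)$ such that $d=(1+\varepsilon)\lambda B/(B+\lambda)<B$. Use the two layers
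$$(\lceil\tau n\rceil,\lceil\tau n\rceil,c,\varphi(c),\gamma)\quad\text{and}\quad(n,\lceil dm\rceil,1,1,1/\lambda).$$
The generative query is $(\gamma,0,\mu)$-accurate on $I_{\{1\}}$ and $(1/\lambda,0,1)$-accurate on $I_{\{2\}}$. The process cannot distinguish these instances, so its output $W$ on either one satisfies $(b,d)$-cBJR on $I_{\{2\}}$.

Let $z\le B$ be the number of statements of layer 1 in $W$. Lemma A.1(c) gives
$$zg_1+(B-z\varphi(c))\,g_2+s_2>n.$$
For fixed $z$, the left side divided by $n$ tends to
$$z\gamma\tau+(1+\varepsilon)\left(1-\frac{z\varphi(c)}{B+\lambda}\right)\le1+\varepsilon-z\eta$$
as $n\to\infty$. Hence $z=0$ for large $n$. On $I_{\{1\}}$, the first $\lceil\tau n\rceil$ agents then $b$-block with their hidden statement under every assignment. ∎

**Proof of Theorem 3.5.** We adapt the instance in Theorem 3.3 of Boehmer et al. (2025) and choose its hidden group at random. Let $r=2\beta+\delta+1$. For $X\subseteq N$, define the following statements, with all unspecified utilities equal to $1$.

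- A statement $\alpha^*$ of cost $1$ has utility $r$ on $X$.
- For each $S\subseteq N$, a statement $\alpha_S$ of cost $1$ has utility $2\beta+1$ on $V_S$. Here $V_S=N\setminus X$ if $|S\cap X|\le|S|/(1+\gamma)$, and $V_S=X$ otherwise.
- There is one further statement of each cost in $[B]$.

Set $\mathrm{Gen}(S,\ell,x)=\alpha_S$ and $\mathrm{Disc}(i,\alpha_S)=\beta+1$. The discriminative answers are $\beta$-accurate.

At any level $\ell\ge2$, no statement has more than $M=\max\{|S\cap X|,|S\setminus X|\}$ supporters in $S$. By construction, $|S\cap V_S|\ge\gamma M$, and the agents in $V_S$ have utility $2\beta+1\ge\ell-\delta$ for $\alpha_S$. Level $1$ is trivial, so the generative answers are $(\gamma,\delta,1)$-accurate.

The answers do not depend on $X$. Fix a slate $\alpha_{S_1},\dots,\alpha_{S_z}$, with $z\le B$, that the process returns with positive probability. Choose $p$ with $d/B<p<1/(1+\gamma)$, and put each agent in $X$ independently with probability $p$. By Markov's inequality, each event $|S_j\cap X|\le|S_j|/(1+\gamma)$ has probability at least $1-p(1+\gamma)$.

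These events are decreasing in $X$. Harris's inequality (1960) states that, under a product measure, the probability of an intersection of decreasing events is at least the product of their probabilities. So all the events hold with probability at least $(1-p(1+\gamma))^B$, which is positive and independent of $n$. Also $\Pr[|X|<dm]\to0$ as $n\to\infty$.

For large $n$, there is therefore an $X$ with $|X|\ge dm$ whose members have utility $1<r-b$ for every statement in the slate. This coalition and $\alpha^*$ violate $(b,d)$-cBJR. ∎

### A.4 The Optimal Factor

**Proof of Theorem 3.6.** *Upper bound on $d^*$.* Take $d$ with
$$\gamma\mu<\frac1d<\gamma\mu+\frac{\gamma m+(1-\gamma)q}{n},$$
and run Algorithm 1 with $L_\rho$ for $\rho=\gamma\mu dm<m$. Suppose that $T$ violates $(2\beta+\delta,d)$-cBJR with a statement of cost $c$. Then $\gamma|T|\ge\gamma dmc\ge\rho\varphi(c)$, and (2) gives
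$$d(\gamma mc+(1-\gamma)q)\le d\lceil mc\rceil\le|T|\le n-\gamma\mu dn+\gamma dm(c-1).$$
Rearranging yields $d(\gamma\mu n+\gamma m+(1-\gamma)q)\le n$, a contradiction. As $q\ge m$, we also obtain $d^*(B)\le B/(\gamma\mu B+1)$.

*Lower bound on $d^*$.* Let $d=n/(\gamma\mu n+13q)$ and $s=\lceil n/2\rceil$. As $dq\le n/13$, there is a largest $c\in\mathbb N$ with $d\lceil mc\rceil\le n/2$. Use the single layer $(n,s,c,\varphi(c),\gamma)$, and suppose that a slate of visible statements satisfies $(b,d)$-cBJR.

By Lemma A.1(c), at least $n-s+1\ge s$ agents have utility $\theta_1$. The slate therefore contains at least $s/g_1\ge n/(\gamma n+2)$ statements of the layer.

Maximality of $c$ gives $m(c+1)>n/(2d)-1$, so
$$m\varphi(c)>\frac{m(c-1)}\mu>\frac{\gamma n}2+\frac{13q/2-1-2m}{\mu}\ge\frac{\gamma n}2+\frac{7q}{2\mu}.$$
Since $g_1<\gamma n/2+3/2$, each statement of the layer is assigned at least
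$$\lfloor m\varphi(c)\rfloor-g_1>\frac{7q}{2\mu}-\frac52\ge \frac q\mu$$
idle agents. In total, at least $nq/(\gamma\mu n+2\mu)\ge dq$ agents are idle, contradicting Lemma A.1(b).

*The case $\mu=1$.* This is the counting argument of Boehmer et al. Let $d<B/(\gamma B+1)$, let $B$ divide $n$, and use the single layer $(n,\lceil dm\rceil,1,1,\gamma)$. Lemma A.1(c) requires $Bg_1+s_1>n$. This fails for large $n$, because $Bg_1+s_1=dm(\gamma B+1)+O(B)$.

*The case $\gamma=1$ with $\mu B$ an integer.* For arbitrary $\gamma$ and $\mu$, let $c=\lceil\mu B\rceil+1$, let $B$ divide $n$, and use the single layer $(n,n,c,\varphi(c),\gamma)$. Since $\varphi(c)>B$, no visible statement of the layer is affordable. Lemma A.1(c) therefore gives
$$d^*(B)\ge \frac{B}{\lceil\mu B\rceil+1}. \tag{4}$$
In the stated case, this matches the upper bound. ∎

**Proof of Theorem 3.7.** (a) Here $m=q$ is an integer. Put $d_0=B/(\gamma\mu B+13)$. Since $B\ge B_0$, we have $d_0\ge1/\mu$. By Theorem 3.6, $d_0$ is not achievable, so Proposition 3.3 implies $\Delta_{d_0}\ge d_0m$. The quantity $\Delta_d$ is nonincreasing in $d$. Hence both sides of the claimed equivalence are false for $d\le d_0$.

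Let $d>d_0$ and $\sigma=dm$. If $\Delta_d<\sigma$, then Proposition 3.3 applies. Assume instead that $\Delta_d\ge\sigma$, and take an admissible sequence with $\sum_jw(c_j)\ge\sigma$. Deleting entries preserves admissibility, so we may assume that every $w(c_j)$ is positive.

Let $G_j=g(c_1)+\dots+g(c_j)$, with $G_0=0$, and use the layers
$$\big(G_{j-1}+s(c_j),\ s(c_j),\ c_j,\ \varphi(c_j),\ \gamma\big),\qquad j\in[t].$$
Then $g_j=g(c_j)$. Suppose that a slate $W$ of visible statements satisfies $(b,d)$-cBJR. By Lemma A.1(b), fewer than $\sigma$ agents are idle. We will show that $W$ contains exactly one statement of each layer, which contradicts this bound.

*Step 1: $g_j\ge2\sigma/\gamma$ for every $j$.* From $w(c_j)>0$ we get $\varphi(c_j)>\gamma dc_j$, and hence $c_j(1-\gamma\mu d)>1-\mu$. As $d>d_0$, we have $1-\gamma\mu d<13/(\gamma\mu B)$. Therefore
$$c_j>\frac{(1-\mu)\gamma\mu B}{13}\ge\frac2{\gamma^2},$$
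and $g_j\ge\gamma c_j\sigma\ge2\sigma/\gamma$.

*Step 2: every approver of a statement $v_{j,S}\in W$ has index below $G_j+\sigma/\gamma$.* This statement is assigned $m\varphi(c_j)\ge g_j+1$ agents, so it has more than $g_j+1-\sigma$ approvers. By construction, it has fewer than $\gamma|S\cap[n_j]|+1$ approvers. Since $g_j\ge\gamma s_j$, it follows that
$$|S\cap[n_j]|>s_j-\sigma/\gamma .$$
Thus fewer than $G_{j-1}+\sigma/\gamma$ members of $[n_j]$ lie outside $S$. The approvers are among the $g_j$ smallest members of $S\cap[n_j]$, which proves the claim.

*Step 3: $W$ contains exactly one statement of each layer.* We use induction on $j$, assuming the claim for all earlier layers.

If $W$ has no statement of layer $j$, then at most $G_{j-1}=n_j-s_j$ agents have utility at least $\theta_j$. This contradicts Lemma A.1(c).

If $W$ has two or more, then at least $G_j+g_j$ agents are assigned to statements of layers $1,\dots,j$. By Step 2, fewer than $G_j+\sigma/\gamma$ of them approve their statement. So more than $g_j-\sigma/\gamma$ agents are idle. By Step 1, this is at least $\sigma$, again a contradiction.

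By Step 3, at least $\sum_j(m\varphi(c_j)-g_j)\ge\sigma$ agents are idle. This final contradiction shows that $d$ is not achievable.

(b) Let $F$ be the right side of (3). The minimum in (3) is at least $d$ exactly when
$$d\Big(c_j+\gamma\sum_{i<j}c_i\Big)\le B\ \text{ for all }j,\qquad\text{and}\qquad\sum_j\big(\varphi(c_j)-\gamma dc_j\big)\ge d. \tag{5}$$
For each $d>0$, only finitely many sequences satisfy (5), so the maximum exists.

Let $d>F$. For every $n$, we have $s(c)\ge dmc$ and $g(c)\ge\gamma dmc$. An admissible sequence with $\sum_jw(c_j)\ge dm$ would therefore satisfy (5), which is impossible. Hence $\Delta_d<dm$ for every $n$. The first paragraph of part (a), applied with $n=B$, now gives $d>d_0\ge1/\mu$. So Proposition 3.3 applies for every $n$.

Let $d<F$. Some sequence then satisfies all inequalities in (5) strictly. When $B$ divides $n$, we have $s(c)=dmc+O(1)$ and $g(c)=\gamma dmc+O(1)$. For large such $n$, the sequence is admissible and witnesses $\Delta_d\ge dm$. By part (a), $d$ is not achievable. ∎

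**Proof of Theorem 3.8.** The case $\mu=1$ follows from Theorem 3.6, so assume $\mu<1$. For a constant $k>0$, put $d=B/(\gamma\mu B+k)$. It suffices to show that, for large $B$, we have $d^*(B)\le d$ if $k<\kappa$ and $d^*(B)\ge d$ if $k>\kappa$.

We use a standard fact. For real $\xi$ and $\eta>0$, the integers $a$ for which $a\xi$ has fractional part at most $\eta$ have bounded gaps. This follows from periodicity for rational $\xi$, and from minimality of irrational rotations otherwise.

*The case $\gamma<1$.* By Theorem 3.7(b), for large $B$ we have $d^*(B)\ge d$ if and only if some sequence satisfies (5). For $h_j=\gamma dc_j$, the definition of $d$ gives
$$\frac{c_j-1}\mu+1-h_j=\frac1{\gamma\mu}\left(\frac{kh_j}{B}-\gamma(1-\mu)\right). \tag{6}$$

Let $k<\kappa$, and suppose that a sequence satisfies (5). Then $h_j\le\gamma(B-\sum_{i<j}h_i)$, so by induction $\sum_{j\le t}h_j\le B(1-(1-\gamma)^t)$. By (5), (6), and the definition of $\kappa$,
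$$d\le\frac{k(1-(1-\gamma)^t)-t\gamma(1-\mu)}{\gamma\mu}\le\frac{k}{\kappa\gamma\mu}.$$
This is false for large $B$, since $d\to\frac1{\gamma\mu}$.

Let $k>\kappa$. Choose $t$, and then $\eta\in(0,1)$, such that
$$E:=\frac{(1-\eta)k(1-(1-\gamma)^t)-t\gamma(1-\mu)}{\gamma\mu}-t\eta>\frac1{\gamma\mu}.$$
By the bounded-gaps fact with $\xi=1/\mu$, there are integers
$$c_j=(1-\eta)(1-\gamma)^{j-1}\frac Bd+O(1)\qquad\text{with}\qquad\varphi(c_j)\ge\frac{c_j-1}\mu+1-\eta .$$
They satisfy $d(c_j+\gamma\sum_{i<j}c_i)=(1-\eta)B+O(1)$. By (6), the last sum in (5) is at least $E-O(1/B)$. Since $E>\frac1{\gamma\mu}>d$, condition (5) holds for large $B$.

*The case $\gamma=1$.* Theorem 3.6 covers $k<1$, so let $k>1$ and $0<\eta<k-1$. By the bounded-gaps fact with $\xi=-\mu$, there is an integer $y\ge4/\mu$ with $y=O(1)$ such that $R=B-y$ satisfies $\lceil\mu R\rceil\le\mu R+\eta$.

Take $n=B$, $c_1=\lceil\mu y\rceil+1$, and $c_2=\lceil\mu R\rceil+1$. Use the layers
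$$(\lceil dc_1\rceil,\lceil dc_1\rceil,c_1,y,1)\quad\text{and}\quad(n,R,c_2,R+1,1).$$
As $\varphi(c_1)>y$ and $\varphi(c_2)>R$, the generative query is $(1,0,\mu)$-accurate. For large $B$, we have $s_1\le n$ and $c_2/R\le\mu+(1+\eta)/R\le1/d$. Lemma A.1(c) therefore applies to both layers.

A slate satisfying $(b,d)$-cBJR must contain a statement of layer 1, and then it cannot afford one of layer 2. More than $n-R=y$ agents need utility at least $\theta_2$, so the slate contains a second statement of layer 1. These two statements are assigned $2y$ agents, of whom at most $s_1<y+3/\mu$ are approvers. More than $y-3/\mu\ge1/\mu>d$ agents are therefore idle, contradicting Lemma A.1(b). ∎
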